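\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{assu}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Quadratic TCIs for Gaussian functionals]{Optimal quadratic Transportation-Cost inequalities for non-linear Gaussian functionals}
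\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove optimal Transportation-Cost Inequalities (TCIs) for non-linear Gaussian functionals, with costs that are quadratic at short distances. For Rough Differential Equations driven by fractional Brownian motion with $H>\frac14$, a small relative entropy $\eps$ bounds the cost by $\eps\exp(C\sqrt{\log(1/\eps)})$. This rate is attained for every $H\neq\frac12$, so that Talagrand's $2$-TCI can fail even when $H>\frac12$ and the coefficients are smooth and bounded. For every Banach-valued Wiener polynomial of degree $m\geq2$ the exact rate is $\eps\log^{m-2}(1/\eps)$. In particular, Gaussian rough paths and the renormalised model of the two-dimensional Parabolic Anderson equation satisfy a dimension-free TCI.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Transportation-Cost Inequalities (TCIs) bound the cost $W_c(\mu,\nu)$ of coupling two probability measures by their relative entropy $H(\nu\,|\,\mu)$. On a metric space $(\Y,d)$, the measure $\mu$ satisfies Talagrand's $r$-TCI if
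\[
W_{d^r}(\mu,\nu)^{2/r}\leq C\,H(\nu\,|\,\mu)\qquad\text{for all }\nu .
\]
The case $r=1$ is equivalent to a Gaussian tail estimate \cite{DGW}. The case $r=2$, proved for Gaussian measures by Talagrand \cite{Tal} and on Wiener space by Feyel and \"Ust\"unel \cite{FU}, is much stronger: it tensorises with no loss in the constant and implies a Poincar\'e inequality \cite{OV,BGL}.

A natural test case is the law on path space of the solution to
\begin{equation}\label{eq:RDE}
dY_t=V_0(Y_t)\,dt+\sum_{i=1}^kV_i(Y_t)\,d\bX^i_t,\qquad Y_0=y_0,
\end{equation}
where $\bX$ is the rough path lift of a Gaussian process with Cameron--Martin space $\h$. For Brownian motion the $2$-TCI holds in the uniform metric \cite{Ust}. Saussereau \cite{Sau} treated additive or scalar equations driven by a fractional Brownian motion (fBm) with $H>\frac12$. For general vector fields, Riedel \cite{Rie} obtained the $r$-TCI for every $r<2$ when $\h$ consists of paths of bounded variation. His result leaves the endpoint $r=2$ undecided.

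If $\h$ only embeds in the paths of finite $q$-variation, the solution of the Rough Differential Equation (RDE) \eqref{eq:RDE} has Weibull tails of shape $2/q$ \cite{CLL}, and this is sharp for fBm \cite{BG,BGW}. Gasteratos and Jacquier \cite{GJ} therefore turned to concave costs. Their Theorem~3.3(2) states that, for driftless equations and the $p$-variation metric $d$ with $p<3$,
\begin{equation}\label{eq:GJ}
W_{d^{1/q}}(\mu,\nu)\leq C\big(H(\nu\,|\,\mu)^{1/(2q)}\vee H(\nu\,|\,\mu)^{1/2}\big).
\end{equation}
They proved similar bounds for Gaussian rough paths, rough volatility and the two-dimensional Parabolic Anderson Model (2d-PAM). Bailleul, Hoshino and Takano \cite{BHT} extended this approach to BPHZ models, to non-Gaussian noises, and to every power less than two of a homogeneous metric. Friz, Kremp, Laschos, Liero and Robinson \cite{FKLLR} proved a $2$-TCI for Gaussian rough paths, with a Cameron--Martin cost in place of a rough path metric (see \cite{BL} for related adapted inequalities). The contraction principles in these works separate a random Lipschitz constant from the displacement by H\"older's inequality, and so lose the exponent two when that constant is unbounded.

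Our goal is to find out what is true at the exponent two. We use the costs
\[
c_m:=d^2\wedge d^{2/m},\qquad m\geq1,
\]
which are quadratic at short distances and adapted to the tails at long ones. We then look for the largest value $\Theta(\eps)$ of $W_{c_m}(\mu,\nu)$ among measures of entropy at most $\eps$. This is not a question about tails. A measure on two points satisfies \eqref{eq:GJ}, yet has $\Theta(\eps)\asymp\sqrt\eps$ as $\eps\to0$.

Our approach uses two couplings. The first is the Brenier coupling. We show that the remainder term in the Monge--Amp\`ere proof of Talagrand's inequality controls the displacement multiplied by any $\h$-Lipschitz weight. This yields a quadratic contraction principle (Theorem~\ref{thm:contraction}). The second is F\"ollmer's adapted coupling. With it, a perturbation of an fBm at time $s$ is amplified only through the conditional mean of the future given the past, and this conditional mean has bounded variation even when $H<\frac12$. The same memory effect produces our lower bounds.

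We obtain three main results, stated here for small $\eps$.

(a) The law of \eqref{eq:RDE} satisfies $\Theta(\eps)\leq\eps\exp(C\log^{q/2}(1/\eps))$ for the cost $c_q$. For fBm with any $H>\frac14$ the exponent $q/2$ improves to $1/2$ (Theorem~\ref{thm:RDE}). These bounds imply \eqref{eq:GJ}, whereas \eqref{eq:GJ} gives only the rate $\eps^{1/(2q)}$, even for the cost $d^2\wedge1$.

(b) Both exponents are optimal (Theorem~\ref{thm:sharp}). In particular, Riedel's theorem is false at $r=2$, and $H=\frac12$ is the only Hurst parameter for which the $2$-TCI holds for all smooth bounded coefficients.

(c) Every Banach-valued Wiener polynomial of degree $m\geq2$ satisfies $\Theta(\eps)\asymp\eps\log^{m-2}(1/\eps)$ for the cost $c_m$ (Theorem~\ref{thm:chaos}). This strengthens the inequalities of \cite{GJ} for rough paths, models and polynomial volatility. For $m=2$ it gives a Poincar\'e inequality and dimension-free concentration.

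Section~\ref{sec:TCI} contains the general theory. Section~\ref{sec:RDE} is devoted to RDEs and Section~\ref{sec:chaos} to Wiener polynomials. Two technical lemmas are proved in Appendix~\ref{sec:app}.

\section{Transportation-cost inequalities}\label{sec:TCI}

In this section $(\Y,d)$ is a Polish metric space and $(E,\h,\gamma)$ is an abstract Wiener space, with $\|x\|_\h=\infty$ for $x\notin\h$. Constants $C$ may change from line to line and never depend on $\nu$ or $\eps$. We write
\[
\ell(\eps):=\log(e+1/\eps),\qquad\theta(t):=t^2\wedge t .
\]
For $s,t\geq0$ and $\lambda\geq1$ we have $\theta(\lambda t)\leq\lambda^2\theta(t)$ and $\theta(s+t)\leq4\theta(s)+4\theta(t)$.

\begin{dfn}
Let $\mu,\nu$ be Borel probability measures on $\Y$ and $c\geq0$ a Borel function on $\Y^2$.
\begin{enumerate}
\item $W_c(\mu,\nu)$ is the infimum of $\ex\,c(Y,Y')$ over all couplings $Y\sim\mu$, $Y'\sim\nu$.
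\item $H(\nu\,|\,\mu):=\int\log\frac{d\nu}{d\mu}\,d\nu$ if $\nu\ll\mu$, and $H(\nu\,|\,\mu):=\infty$ otherwise.
\item The transport profile of $\mu$ is
$\Theta_{\mu,c}(\eps):=\sup\{W_c(\mu,\nu):H(\nu\,|\,\mu)\leq\eps\}$, for $\eps>0$.
\end{enumerate}
\end{dfn}

In the terminology of \cite{GJ}, an increasing upper bound on $\Theta_{\mu,c}$ is an $(\alpha,c)$-TCI whose deviation function $\alpha$ is the inverse of that bound.

\subsection{Obstructions and consequences}

All our lower bounds come from the following quantitative form of the linearisation argument of \cite{OV,BGL}.

\begin{lem}\label{lem:lower}
Let $F:\Y\to[0,1]$ and $G:\Y\to[0,\infty)$ be Borel functions such that $|F(y)-F(y')|\leq G(y)\,d(y,y')$ whenever $d(y,y')\leq1$. Suppose that $v:=\Var_\mu F>0$ and that $\Lambda\int G^2d\mu\leq v$ for some $\Lambda>0$. Then
\[
\Theta_{\mu,d^2\wedge1}(\eps)\geq\Lambda\eps/4\qquad\text{for all }\eps\leq v/(1\vee\Lambda)^2 .
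\]
\end{lem}

\begin{proof}
Let $\delta=\sqrt{\eps/v}\leq1\wedge\Lambda^{-1}$ and $\nu=(1+\delta(F-\int Fd\mu))\mu$. Since $\log t\leq t-1$, we have $H(\nu\,|\,\mu)\leq\delta^2v=\eps$. Take any coupling $Y\sim\mu$, $Y'\sim\nu$ and put $w=\ex[d(Y,Y')^2\wedge1]$. Splitting according to whether $d(Y,Y')\leq1$ gives
\[
\delta v=\ex[F(Y')-F(Y)]\leq\sqrt{vw/\Lambda}+w .
\]
Hence either $w\geq\Lambda\delta^2v/4$, or $w\geq\delta v/2\geq\Lambda\delta^2v/2$.
\end{proof}

The next proposition collects standard consequences of a TCI, in the form we need.

\begin{prop}\label{prop:cons}
\begin{enumerate}
\item[(i)] If $\Theta_{\mu,c_m}(1)<\infty$ and $d(y_0,\cdot)^{2/m}\in L^1(\mu)$, then
\[
\mu\big(d(y_0,\cdot)>r\big)\leq Ce^{-r^{2/m}/C}\qquad\text{and}\qquad W_{d^{1/m}}(\mu,\nu)^2\leq CH(\nu\,|\,\mu).
\]
\item[(ii)] Suppose that $\Theta_{\mu,c_2}(\eps)\leq C_0\eps$ for all $\eps>0$. Then $\Var_\mu F\leq4C_0\int|\nabla F|^2d\mu$ for bounded Lipschitz $F$, where $|\nabla F|$ is the local slope. Moreover, if $F:\Y^n\to\R$ is $a$-Lipschitz for the $\ell^2$ product metric and $b$-Lipschitz for the $\ell^1$ product metric, then for all $n\geq1$ and $s>0$,
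\[
\mu^{\otimes n}\big(F>\operatorname{median}(F)+a\sqrt s+bs\big)\leq2e^{-s/(4C_0)} .
\]
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $S=\{d(y_0,\cdot)>r\}$ satisfy $0<\mu(S)\leq1/e$ and put $\delta=1/\log(1/\mu(S))$. By convexity, $\nu=(1-\delta)\mu+\delta\mu(\cdot\,|\,S)$ has entropy at most one. Since $d^{2/m}\leq1+c_m$, we get $\delta r^{2/m}\leq\int d(y_0,\cdot)^{2/m}d\nu\leq C$, which is the tail bound. Gaussian tails imply the $1$-TCI \cite[Theorem 2.3]{DGW}; we apply this to the metric $d^{1/m}$.

(ii) Assume $0\leq F\leq1$. For $\rho\leq1$, let $G_\rho(y)$ be the supremum of $|F(y)-F(y')|/d(y,y')$ over $0<d(y,y')<2\rho$. Lemma~\ref{lem:lower}, applied to the metric $d/\rho$ with $G=\rho G_\rho$, gives $\Var_\mu F\leq4C_0\int G_\rho^2d\mu$. Let $\rho\to0$.

For the second claim, $W_{c_2}\leq C_0H$ tensorises \cite[Section 1]{GL}: it holds for $\mu^{\otimes n}$ with the cost $\sum_i\theta(d(y_i,y_i'))$. If this cost is at most $s$, then $|F(y)-F(y')|\leq a\sqrt s+bs$, as one sees by first changing the coordinates with $d(y_i,y_i')\leq1$ and then the others. Let $A=\{F\leq\operatorname{median}(F)\}$ and let $A'$ be the set in the statement. Coupling $\mu^{\otimes n}(\cdot\,|\,A)$ and $\mu^{\otimes n}(\cdot\,|\,A')$ through $\mu^{\otimes n}$ gives $s\leq4C_0\log(2/\mu^{\otimes n}(A'))$.
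\end{proof}

\subsection{A quadratic contraction principle}

We first strengthen the Gaussian $2$-TCI by a weight. The remainder term \eqref{eq:MA} below, and the idea of combining it with an $L^1$ gradient inequality, come from \cite{BK,CE}. What we add is the use of an arbitrary Lipschitz weight. For TCIs with weighted metrics obtained by other methods, see \cite{Wang}.

\begin{prop}\label{prop:weight}
Let $L:E\to[1,\infty]$ be Borel, with $L(x+h)\leq L(x)+\|h\|_\h$ for all $x\in E$, $h\in\h$, and with $\bar L:=\int Ld\gamma<\infty$. If $H(\nu\,|\,\gamma)\leq\eps$, there is a coupling $X\sim\gamma$, $X'\sim\nu$ for which $u:=\|X'-X\|_\h$ satisfies
\[
\ex\,u^2\leq2\eps,\qquad\ex\,\theta\big(L(X)u\big)\leq32(\bar L^2+4)\,\eps .
\]
\end{prop}

\begin{proof}
\emph{Step 1.} Let $E=\h=\R^n$, and let $f=d\nu/d\gamma$ be smooth, bounded, and bounded away from zero. The Brenier map $x\mapsto x+w(x)$ from $\gamma$ to $\nu$ is then a $C^1$ diffeomorphism \cite{CF}. The matrix $Dw$ is symmetric, with eigenvalues $\lambda_i>-1$, and the change of variables formula reads
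\[
\log f(x+w)=\tfrac12|w|^2+x\cdot w-\sum_i\log(1+\lambda_i).
\]
Since $w\in L^2(\gamma)$ and $\operatorname{div}w\geq-n$, integration by parts with cut-offs gives $\int x\cdot w\,d\gamma=\int\sum_i\lambda_i\,d\gamma$. We have $\lambda-\log(1+\lambda)\geq\theta(|\lambda|)/4$ for $\lambda>-1$, and $u=|w|$ satisfies $|\nabla u|\leq\max_i|\lambda_i|$ almost everywhere. Integrating against $\gamma$, we obtain
\begin{equation}\label{eq:MA}
\tfrac12\ex\,u^2+\tfrac14\ex\,\theta(|\nabla u|)\leq\eps .
\end{equation}

Let $(P_s)$ be the Ornstein--Uhlenbeck semigroup. The covariance representation $\operatorname{Cov}(L,g)=\int_0^\infty\ex[\nabla P_sL\cdot\nabla g]\,ds$ (see \cite{BGH}) and the bound $|\nabla P_sL|\leq e^{-s}$ give
\begin{equation}\label{eq:cov}
\ex[Lg]\leq\bar L\,\ex g+\ex|\nabla g|
\end{equation}
for compactly supported Lipschitz $g$. By cut-off, this extends to locally Lipschitz $g$ with $Lg$ and $|\nabla g|$ integrable. Take $g=u\,(Lu\wedge1)$. Then $Lg=\theta(Lu)\leq Lu$ and $|\nabla g|\leq2(Lu\wedge1)|\nabla u|+u^2$ almost everywhere, and both bounds are integrable by \eqref{eq:MA}.

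For $s,t\geq0$ we have $s(t\wedge1)\leq\frac14\theta(t)+4\theta(s)$; consider the cases $s\leq t/4$ and $s>t/4$. Use this with $t=Lu$, once for $s=\bar Lu$ and once for $s=|\nabla u|$. Then \eqref{eq:cov} yields
\[
\ex\,\theta(Lu)\leq\tfrac34\ex\,\theta(Lu)+(4\bar L^2+1)\ex\,u^2+8\,\ex\,\theta(|\nabla u|),
\]
and the claim follows from \eqref{eq:MA}.

\emph{Step 2.} In general, choose $\hat e_1,\hat e_2,\ldots\in E^*$ representing an orthonormal basis of $\h$, and let $\mathcal G_n=\sigma(\hat e_1,\dots,\hat e_n)$. The function $L_n=\ex[L\,|\,\mathcal G_n]$ is $1$-Lipschitz in the first $n$ coordinates, has mean $\bar L$, and converges to $L$ in $L^1$. There are densities $f_n$ as in Step~1, depending on the first $n$ coordinates, with $f_n\to d\nu/d\gamma$ in $L^1$ and $\limsup_n H(f_n\gamma\,|\,\gamma)\leq\eps$. To get them, truncate and normalise $d\nu/d\gamma$, then mix with the constant $1$, condition on $\mathcal G_n$ and apply $P_s$. The last three operations do not increase entropy.

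Moving only the first $n$ coordinates, Step~1 gives couplings $X\sim\gamma$, $X_n'\sim f_n\gamma$. The triples $(X,X_n',L_n(X))$ are tight, and every limit in law has the form $(X,X',L(X))$ with $X'\sim\nu$. Since $\|\cdot\|_\h$ is lower semicontinuous on $E$, both inequalities pass to the limit.
\end{proof}

\begin{assu}\label{assu:Psi}
The map $\Psi:E\to\Y$ is Borel. There are constants $m,K\geq1$, a non-decreasing function $\beta:[1,\infty)\to[1,\infty)$, a point $y_0\in\Y$, a Borel set $E_0$ with $\gamma(E_0)=1$ and a compact set $A$ with $\gamma(A)\geq\frac12$ such that
\[
d\big(\Psi(a+h),\Psi(a+h')\big)\leq r\beta(r)\|h-h'\|_\h,\qquad d\big(\Psi(a+h),y_0\big)\leq Kr^m,
\]
whenever $a\in A$, $r\geq1$, $\|h\|_\h\vee\|h'\|_\h\leq r$ and $a+h,\,a+h'\in E_0$.
\end{assu}

\begin{thm}[Quadratic contraction principle]\label{thm:contraction}
Under Assumption~\ref{assu:Psi}, the law $\mu$ of $\Psi$ satisfies, for all $\eps>0$,
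\[
\Theta_{\mu,c_m}(\eps)\leq C\,\eps\,R^{(2-m)^+}\beta(R)^2,\qquad R:=6\sqrt{\ell(\eps)},
\]
where $C$ depends only on $K$ and $m$.
\end{thm}

\begin{rem}
The local Lipschitz constant is $r\beta(r)$, but only $\beta$ enters the bound. This gain comes from Proposition~\ref{prop:weight}. It is what makes Theorem~\ref{thm:chaos} sharp, and dimension-free in degree two.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:contraction}]
Let $L(x)=1+\inf_{a\in A}\|x-a\|_\h$. Closed balls of $\h$ are compact in $E$, so $L$ is Borel and the infimum is attained when it is finite. Borell's inequality \cite{Bor} gives
\begin{equation}\label{eq:Borell}
\gamma(L>1+s)\leq\tfrac12e^{-s^2/2}\quad(s\geq0),\qquad\text{hence}\quad\bar L\leq2 .
\end{equation}
Let $\nu=f\mu$ have entropy at most $\eps$. The measure $(f\circ\Psi)\gamma$ has the same entropy with respect to $\gamma$, and its image under $\Psi$ is $\nu$. Apply Proposition~\ref{prop:weight} to it. Both $X$ and $X'$ lie in $E_0$ almost surely. Write $L=L(X)$, $r=L+u$ and $D=d(\Psi(X),\Psi(X'))$. Assumption~\ref{assu:Psi} gives
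\[
D\leq\beta(r)\,ru,\qquad D\leq2Kr^m .
\]

On $\{r>R\}$, the cost is at most $D^{2/m}\leq Cr^2\leq C(L^2\one_{L>R/2}+u^2)$. By \eqref{eq:Borell} and Cauchy--Schwarz, this has expectation at most $Ce^{-(R/2-1)^2/4}+C\eps\leq C\eps$.

On $\{r\leq R\}$, we have $D\leq2KR^m$, so the cost is at most $CR^{(2-m)^+}\theta(D)$. Moreover
\[
\theta(D)\leq\beta(R)^2\,\theta(Lu+u^2)\leq4\beta(R)^2\big(\theta(Lu)+u^2\big).
\]
Taking expectations and using Proposition~\ref{prop:weight} completes the proof.
\end{proof}

\section{TCIs for Gaussian rough differential equations}\label{sec:RDE}

We follow the notation of \cite{FV}. For an interval $I\subset[0,T]$, $\|\cdot\|_{p;I}$ is the $p$-variation of a path, or the homogeneous $p$-variation of a rough path. We omit $I$ when $I=[0,T]$. The translation of a rough path $\bx$ by a path $g$ is $T_g\bx$.

\begin{assu}\label{assu:X}
Let $1\leq q\leq p$ with $\frac1p+\frac1q>1$, so that $q<2$. The process $X$ is centred, continuous, Gaussian and $\R^k$-valued, with $X_0=0$, and:
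\begin{enumerate}
\item[(i)] along a sequence of dissections with vanishing mesh, the lifts of the piecewise linear interpolations of $X$ converge almost surely in $p$-variation to a geometric $p$-rough path $\bX$;
\item[(ii)] $\|h\|_q\leq C\|h\|_\h$ for all $h\in\h$;
\item[(iii)] the vector fields $V_0,\dots,V_k$ are $\mathrm{Lip}^\varrho$ for some $\varrho>p$. In particular they are bounded.
\end{enumerate}
\end{assu}

Let $\gamma$ be the law of $X$ and $E_0$ the set of paths on which the convergence in (i) holds. The solution $Y$ of \eqref{eq:RDE} takes values in the $p$-variation closure $\Y$ of the smooth paths started at $y_0$. We give $\Y$ the metric $d(y,y')=\|y-y'\|_p$, which dominates the uniform metric $d_\infty$.

An fBm with $H\in(\frac14,1)$ satisfies (i) along dyadic dissections for every $p>1/H$ \cite{CQ}. It satisfies (ii) with $q=1\vee(H+\frac12)^{-1}$ \cite[Theorem 1.1]{FGGR}. In the fractional case we always take this $q$, and any $p>1/H$ with $\frac1p+\frac1q>1$. Thus $2/q=2\wedge(1+2H)$.

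\subsection{Upper bounds}

\begin{thm}\label{thm:RDE}
Under Assumption~\ref{assu:X}, let $\mu$ be the law of $Y$ and $c_q=d^2\wedge d^{2/q}$. The following hold for all $\eps>0$.
\begin{enumerate}
\item $\Theta_{\mu,c_q}(\eps)\leq\eps\exp\big(C\ell(\eps)^{q/2}\big)$.
\item If $X$ is an fBm with $H\in(\frac14,1)$, then $\Theta_{\mu,c_q}(\eps)\leq\eps\exp\big(C\ell(\eps)^{1/2}\big)$.
\end{enumerate}
\end{thm}

\begin{rem}
For $q=1$ the cost is $d^2$, so these are bounds on the usual quadratic Wasserstein distance. For every $q$, Proposition~\ref{prop:cons}(i) recovers \eqref{eq:GJ}. Together with the lower tail estimates of \cite{BG,BGW}, it also shows that for $H<\frac12$ the growth $d^{1+2H}$ of the cost at infinity cannot be increased in general.
\end{rem}

The proof uses two lemmas, which are proved in Appendix~\ref{sec:app}. Let $N(\bx;I)\geq1$ be the least number of consecutive intervals into which $I$ can be cut so that $\bx$ has $p$-variation at most one on each. This is essentially the counting function of \cite{CLL}. Let $y^\bx$ be the solution of \eqref{eq:RDE} driven by $\bx$. The first lemma is a time-localised version of estimates in \cite{CLL,Rie}.

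\begin{lem}[Shifts]\label{lem:shift}
Let $\bx$ be a geometric $p$-rough path and $g$ a continuous path of finite $q$-variation.
\begin{enumerate}
\item[(a)] $N(T_g\bx;I)\leq C\big(N(\bx;I)+\|g\|_{q;I}^q\big)$ and $\|y^\bx\|_{p;I}\leq CN(\bx;I)$.
\item[(b)] If $\|g\|_q\leq1$ and $0=t_0<\dots<t_n=T$, then
\[
\|y^{T_g\bx}-y^\bx\|_p\leq\sum_{i=1}^ne^{CN(\bx;[t_{i-1},T])}\|g\|_{q;[t_{i-1},t_i]} .
\]
\item[(c)] Let $x,x'\in E_0$, and let $s$ belong to all but finitely many of the dissections. If $x'-x$ has finite $q$-variation on $[s,T]$, then $\bX(x')=T_{x'-x}\bX(x)$ on $[s,T]$.
\end{enumerate}
The same statements hold with $1$ in place of $q$.
\end{lem}

For $H<\frac12$ we use the Volterra representation $B_t=\int_0^tK_H(t,r)\,dW_r$ of fBm \cite[Section 5.1]{Nua}. The map $u\mapsto K_Hu=\int_0^\cdot K_H(\cdot,r)u_r\,dr$ is an isometry from $L^2$ onto $\h$, and
\begin{equation}\label{eq:kernel}
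|\partial_tK_H(t,r)|=C(t/r)^{H-\frac12}(t-r)^{H-\frac32}\leq C(t-r)^{H-\frac32},\qquad0<r<t .
\end{equation}

\begin{lem}[Memory]\label{lem:memory}
Let $H\in(\frac14,\frac12)$ and let $W$ be a Brownian motion in a filtration $(\F_s)$. For each dyadic point $s$ of $[0,T]$ there is an $\F_s$-measurable $M_s\geq0$ such that, for all $r,\lambda>0$,
\[
\pr(M_s>r)\leq Ce^{-r^2/C},\qquad\ex\big[e^{\lambda N(\bB;[s,T])}\,\big|\,\F_s\big]\leq C_\lambda e^{C_\lambda M_s}.
\]
The constants do not depend on $s$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:RDE}]
(1) Choose a compact set $A\subset E_0$ with $\gamma(A)\geq\frac12$ on which $\|\bX\|_p$ is bounded. Then $N(\bX;[0,T])$ is bounded on $A$ too. Let $a,r,h,h'$ be as in Assumption~\ref{assu:Psi}. Lemma~\ref{lem:shift}(a),(c) gives
\begin{equation}\label{eq:Nbound}
N(\bX(a+h);[0,T])\leq Cr^q,\qquad\|Y(a+h)\|_p\leq Cr^q .
\end{equation}
If $\|h-h'\|_q\leq1$, Lemma~\ref{lem:shift}(b) with $n=1$ gives $d(Y(a+h),Y(a+h'))\leq e^{Cr^q}\|h-h'\|_q$. If $\|h-h'\|_q>1$, the same bound follows from \eqref{eq:Nbound}. So Assumption~\ref{assu:Psi} holds with $m=q$ and $\beta(r)=e^{Cr^q}$, and Theorem~\ref{thm:contraction} applies.

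For later use, note that \eqref{eq:Nbound} and \eqref{eq:Borell} give the estimate of \cite{CLL}:
\begin{equation}\label{eq:CLL}
\pr\big(N(\bX;[0,T])>r^q\big)\leq Ce^{-r^2/C}.
\end{equation}
Since $q<2$, the variable $N(\bX;[0,T])$ has exponential moments of all orders.

(2) For $H\geq\frac12$ this is (1), so let $H<\frac12$ and write $B$ for $X$. We work on the canonical space of $W$. Let $\nu=f\mu$ have entropy at most $\eps$, and put $\Q=f(Y)\pr$. By F\"ollmer's theorem (see \cite[Section 5]{DGW} or \cite{Leh}), there is a progressively measurable $u$ such that $\widetilde W=W-\int_0^\cdot u_r\,dr$ is an $(\F_s)$-Brownian motion under $\Q$, and
\[
\ex_\Q U_T=2H(\Q\,|\,\pr)\leq2\eps,\qquad\text{where }U_s:=\int_0^s|u_r|^2dr .
\]
As in \cite{Sau}, let $\widetilde B$ be the fBm built from $\widetilde W$, so that $B=\widetilde B+h$ with $h=K_Hu$. Under $\Q$, the pair $(Y(\widetilde B),Y(B))$ couples $\mu$ and $\nu$. Let $D$ be the distance between its two components and $\widetilde N=N(\widetilde\bB;[0,T])$. On $[0,s]$ we have $h=K_H(u\one_{[0,s]})$. With Lemma~\ref{lem:shift}(a),(c), this gives
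\begin{equation}\label{eq:crude}
\|h\|_{q;[0,s]}^2\leq CU_s,\qquad D^{2/q}\leq C(\widetilde N^{2/q}+U_T).
\end{equation}

For $R\geq1$, let $n$ be a power of two with $(1\vee T)R^p\leq n\leq2(1\vee T)R^p$, and let $t_i=iT/n$. Apply Lemma~\ref{lem:memory} to $\widetilde W$ under $\Q$, and define
\[
\Omega_R=\Big\{\|\widetilde\bB\|_{1/p\text{-H\"ol}}\leq R,\quad\widetilde N\leq R^q,\quad\max_{i\leq n}M_{t_i}\leq R\Big\}.
\]
The homogeneous H\"older norm has Gaussian tails \cite[Theorem 15.33]{FV}. With \eqref{eq:CLL} and Lemma~\ref{lem:memory}, we get $\Q(\Omega_R^c)\leq Cne^{-R^2/C}$. Hence we can take $R=C\sqrt{\ell(\eps)}$ such that $\Q(\Omega_R^c)\leq C\eps^2$. We bound the cost $D^2\wedge D^{2/q}$ on three events.

On $\Omega_R^c$, the contribution is at most $C\eps$, by \eqref{eq:crude} and Cauchy--Schwarz.

On $\Omega_R\cap\{\|h\|_q>1\}$, we have $1\leq CU_T$, so \eqref{eq:crude} bounds the cost by $CR^2U_T$. The contribution is at most $CR^2\eps$.

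On $\Omega_R\cap\{\|h\|_q\leq1\}$, the choice of $n$ gives $\|\widetilde\bB\|_{p;[t_{i-1},t_i]}\leq1$. Therefore $N(\widetilde\bB;[t_{i-1},T])\leq1+N(\widetilde\bB;[t_i,T])$. Lemma~\ref{lem:shift}(b), \eqref{eq:crude} and Cauchy--Schwarz yield
\[
D^2\leq Cn\sum_{i=1}^n\one_{\{M_{t_i}\leq R\}}\,U_{t_i}\;e^{CN(\widetilde\bB;[t_i,T])} .
\]
The first two factors of the $i$-th term are $\F_{t_i}$-measurable. Conditioning on $\F_{t_i}$ and using Lemma~\ref{lem:memory}, the contribution is at most $Cn^2e^{CR}\eps$.

Since $n\leq CR^p$, the three contributions add up to at most $\eps e^{CR}$.
\end{proof}

\subsection{Optimality}

\begin{thm}\label{thm:sharp}
\begin{enumerate}
\item Let $H\in(\frac14,1)$, $H\neq\frac12$. There is an equation \eqref{eq:RDE} in $\R^2$, with $C_b^\infty$ coefficients and driven by a one-dimensional fBm, whose law satisfies
\[
\Theta_{\mu,d_\infty^2\wedge1}(\eps)\geq\eps\exp\big(\tfrac12\ell(\eps)^{1/2}\big)\qquad\text{for all small }\eps .
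\]
\item Let $\kappa=q=1$ or $1\leq\kappa<q<2$. There are a process satisfying Assumption~\ref{assu:X} with this $q$, and an equation \eqref{eq:RDE} with $C_b^\infty$ coefficients and $V_0=0$, whose law satisfies
\[
\Theta_{\mu,d_\infty^2\wedge1}(\eps)\geq\eps\exp\big(\tfrac12\ell(\eps)^{\kappa/2}\big)\qquad\text{for all small }\eps .
\]
\end{enumerate}
None of these laws satisfies a Poincar\'e inequality for $d_\infty$.
\end{thm}

In each example the equation first records a Gaussian variable $\xi$, and then runs the flow $\Phi_s$ of $\dot z=\sin z$ for a random time $\eta$ that is large when $\xi$ is large. This nearly empties the neighbourhoods of the repelling points of the flow.

\begin{lem}\label{lem:gap}
Let $\xi$ be standard normal, let $\kappa\in[1,2)$, and let $\eta$ be a real random variable with $\ex[e^{-\eta/2}\,|\,\xi]\leq Ce^{-10\xi^\kappa}$ on $\{\xi\geq1\}$. Let $\mu$ be the law of a continuous process that has a coordinate $Z$ with $Z_T=\Phi_\eta(\xi)$. Then $\Theta_{\mu,d_\infty^2\wedge1}(\eps)\geq\eps\exp(\frac12\ell(\eps)^{\kappa/2})$ for all small $\eps$, and $\mu$ satisfies no Poincar\'e inequality for $d_\infty$.
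\end{lem}

\begin{proof}
Let $\varphi$ be the standard normal density and $x$ a large multiple of $2\pi$. Each $\Phi_s$ is increasing and fixes the multiples of $\pi$, and
\[
\tan\frac{\Phi_s(z)-x}2=e^s\tan\frac{z-x}2\qquad\text{for }|z-x|<\pi .
\]
Thus $|Z_T-x|\leq\pi/2$ forces $|\xi-x|\leq\pi\wedge2e^{-\eta}$. On that event $1\leq(2e^{-\eta}/|\xi-x|)^{1/2}$, and so
\[
\pr\big(|Z_T-x|\leq\tfrac\pi2\big)\leq C\int_{x-\pi}^{x+\pi}\frac{e^{-10z^\kappa}\varphi(z)}{|z-x|^{1/2}}\,dz\leq Ce^{-10(x-\pi)^\kappa}\varphi(x-\pi).
\]
The functions $F=1\wedge2(Z_T-x)^+$ and $G=2\cdot\one_{\{|Z_T-x|\leq\pi/2\}}$ satisfy the first hypothesis of Lemma~\ref{lem:lower} for $d_\infty$. Moreover
\[
v=\Var F\geq\pr(F=0)\,\pr(F=1)\geq\tfrac12\pr(\xi\geq x+\pi)\geq\tfrac12\varphi(x+\pi+1).
\]
Since $\varphi(x-\pi)/\varphi(x+\pi+1)=Ce^{(2\pi+1)x}$ and $2\pi+2<10$, we may take $\Lambda=e^{x^\kappa}$ for large $x$. As $|\nabla F|\leq G$ and $\Lambda\to\infty$, no Poincar\'e inequality holds.

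Since $\kappa<2$, we also have $v/\Lambda^2\geq e^{-x^2}$ for large $x$. Given a small $\eps$, let $x$ be the largest multiple of $2\pi$ with $x^2\leq\log(1/\eps)$. Lemma~\ref{lem:lower} gives the lower bound $\eps e^{x^\kappa}/4$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(1) Take non-zero, non-negative functions $a\in C_c^\infty((0,T/2))$ and $b\in C_c^\infty((T/2,T))$. Put $\xi=\int a\,dB$ and $\eta=\int b\,dB$. The supports are disjoint, so
\[
\ex[\xi\eta]=H(2H-1)\iint a(s)\,b(t)\,|t-s|^{2H-2}\,ds\,dt\neq0 .
\]
Multiply $a$ and $b$ by real constants so that $\ex\xi^2=1$ and $\ex[\xi\eta]=20$. Then $\eta-20\xi$ is Gaussian and independent of $\xi$, whence $\ex[e^{-\eta/2}\,|\,\xi]=Ce^{-10\xi}$. Consider
\[
d\tau_t=dt,\qquad dZ_t=\big(a(\tau_t)+b(\tau_t)\sin Z_t\big)\,d\bB_t,\qquad\tau_0=Z_0=0 .
\]
For a piecewise linear driver, the chain rule gives $Z_{T/2}=\xi$ and $Z_T=\Phi_\eta(\xi)$. These identities pass to the limit by continuity of the solution map. Lemma~\ref{lem:gap} applies with $\kappa=1$.

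(2) We take $X=\xi g$, with $\xi$ standard normal and $g$ a deterministic continuous path of finite $q$-variation. Then $\h=\R g$, and Assumption~\ref{assu:X} holds for any $p\in(q,2)$.

If $q=1$, let $g$ move linearly from $(0,0)$ to $(1,0)$ and then to $(1,20)$. The equation $dZ=dX^1+\sin Z\,dX^2$, $Z_0=0$, gives $Z_T=\Phi_{20\xi}(\xi)$, and Lemma~\ref{lem:gap} applies.

If $1\leq\kappa<q$, let $g$ be $\R^3$-valued. First $g^1$ moves from $0$ to $1$ while $g^2=g^3=0$. Then $g^1$ stays fixed and, for $j=0,1,\dots$ in turn, $(g^2,g^3)$ runs $n_j=\lceil200\cdot2^{j\kappa}\rceil$ times anticlockwise around the square $[0,2^{-j}]^2$, starting from the origin. All the loops have the same base point, so $\|g\|_q^q\leq C+C\sum_jn_j2^{-jq}<\infty$. Consider
\[
dS=dX^2,\qquad dZ=dX^1+\tanh(S)\sin(Z)\,dX^3,\qquad S_0=Z_0=0 .
\]
Then $Z_T=\Phi_\eta(\xi)$, with
\[
\eta=\int_0^T\tanh(X^2)\,dX^3=\sum_{j\geq0}n_j\,2^{-j}\xi\tanh(2^{-j}\xi).
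\]
Every term is non-negative. For $\xi\geq1$, the term with $1\leq2^{-j}\xi<2$ gives $\eta\geq50\tanh(1)\,\xi^\kappa\geq20\xi^\kappa$. Lemma~\ref{lem:gap} applies again.
\end{proof}

\begin{cor}
Let $H\in(\frac14,1)$. The law of \eqref{eq:RDE} driven by an fBm satisfies the $2$-TCI in the uniform metric for all $C_b^\infty$ coefficients if and only if $H=\frac12$.
\end{cor}

\begin{proof}
For $H=\frac12$ the equation is an It\^o equation with bounded Lipschitz coefficients, and the $2$-TCI is proved in \cite{Ust}. For $H\neq\frac12$, use Theorem~\ref{thm:sharp}(1).
\end{proof}

\begin{rem}
The example in Theorem~\ref{thm:sharp}(1) uses the drift as a clock. We do not know whether Theorem~\ref{thm:RDE}(2) can be improved when $V_0=0$. Theorem~\ref{thm:sharp}(2) shows that the exponent $q/2$ in Theorem~\ref{thm:RDE}(1) cannot be lowered, even in the driftless setting of \cite{GJ}.
\end{rem}

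\section{TCIs for Wiener polynomials: rough paths and regularity structures}\label{sec:chaos}

In this section $\Y$ is a separable Banach space and $d$ is the distance given by its norm.

\begin{dfn}
A map $\Psi\in L^2(\gamma;\Y)$ is a Wiener polynomial of degree at most $m$ if $\ex[\Psi G]=0$ for every $G$ in a Wiener chaos of order greater than $m$. The least such $m$ is its degree.
\end{dfn}

It suffices to check this condition on the images of $\Psi$ under a separating family of continuous linear functionals.

\begin{thm}\label{thm:chaos}
Let $m\geq2$, and let $\mu$ be the law of a Wiener polynomial $\Psi$ of degree at most $m$.
\begin{enumerate}
\item $\Theta_{\mu,c_m}(\eps)\leq C\eps\,\ell(\eps)^{m-2}$ for all $\eps>0$. The constant depends only on $m$ and on an upper bound for $\|\Psi\|_{L^2}$.
\item If the degree is exactly $m$, there is $c>0$ such that $\Theta_{\mu,d^2\wedge1}(\eps)\geq c\,\eps\,\ell(\eps)^{m-2}$ for all small $\eps$.
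\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $\mathcal G_n$ be as in the proof of Proposition~\ref{prop:weight}. The martingale $\Psi_n=\ex[\Psi\,|\,\mathcal G_n]$ consists of $\Y$-valued polynomials of degree at most $m$ in $\hat e_1,\dots,\hat e_n$. It converges to $\Psi$ on a Borel set $E_0$ of full measure.

The operator $PF(x)=\int F((x+z)/\sqrt2)\,d\gamma(z)$ is a contraction of $L^2(\gamma;\Y)$, and it multiplies the $j$-th chaos by $2^{-j/2}$. Choose a real polynomial $\mathsf Q$ with $\mathsf Q(2^{-j/2})=2^{j/2}$ for $0\leq j\leq m$. Then $\widetilde\Psi_n=\mathsf Q(P)\Psi_n$ is a martingale of polynomials, and $P\widetilde\Psi_n=\Psi_n$. By Doob's inequality, $\Gamma=\sup_n\|\widetilde\Psi_n\|^2$ has integral at most $C_m\|\Psi\|_{L^2}^2$. The Cameron--Martin formula and Cauchy--Schwarz give, for all $x\in E$ and $h\in\h$,
\[
\|\Psi_n(x+h)\|^2=\bigg\|\int\widetilde\Psi_n\Big(\frac{x+z}{\sqrt2}\Big)e^{\hat h(z)-\frac12\|h\|_\h^2}\,d\gamma(z)\bigg\|^2\leq e^{\|h\|_\h^2}\,P\Gamma(x).
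\]
By Markov's inequality and inner regularity, there is a compact set $A$ with $\gamma(A)\geq\frac12$ on which $P\Gamma\leq4C_m\|\Psi\|_{L^2}^2$.

For $a\in A$, the polynomial $h\mapsto\Psi_n(a+h)$ is therefore bounded by $C$ on the unit ball of $\h$, uniformly in $a$ and $n$. Lagrange interpolation along lines through the origin bounds its homogeneous components on that ball. Polarisation then bounds the associated symmetric multilinear forms. Hence, for $r\geq1$ and $\|h\|_\h\vee\|h'\|_\h\leq r$,
\[
\|\Psi_n(a+h)\|\leq Cr^m,\qquad\|\Psi_n(a+h)-\Psi_n(a+h')\|\leq Cr^{m-1}\|h-h'\|_\h .
\]
Letting $n\to\infty$ on $E_0$ gives Assumption~\ref{assu:Psi} with $\beta(r)=Cr^{m-2}$. Theorem~\ref{thm:contraction} yields (1).

(2) Some continuous linear functional of $\Psi$ is a real Wiener polynomial of degree exactly $m$. Such a variable exceeds $s$ in absolute value with probability at least $\exp(-Cs^{2/m})$ for large $s$ \cite[Theorem 6.12]{Jan}. So $S(s):=\mu(\|\cdot\|>s)$ obeys a lower bound of the same form.

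For a large integer $n$, put $D=n^{(m-2)/2}\geq1$ and $s_j=(n+2j)D$ for $0\leq j\leq n$. Then $s_n=3n^{m/2}$, so $S(s_n)\geq e^{-Kn}$ for some $K\geq1$ independent of $n$. As $S(s_0)\leq1$, there is $j<n$ with $S(s_{j+1})\geq e^{-K}S(s_j)$. Define
\[
F(y)=1\wedge\frac{(\|y\|-s_j-D)^+}{D},\qquad G(y)=D^{-1}\one_{\{\|y\|>s_j\}} .
\]
These satisfy the first hypothesis of Lemma~\ref{lem:lower}. For large $n$,
\[
v\geq\mu(F=0)\,\mu(F=1)\geq\tfrac12S(s_{j+1})\geq\tfrac12e^{-Kn},\qquad\int G^2d\mu\leq2e^KD^{-2}v .
\]
We may thus take $\Lambda=\frac12e^{-K}n^{m-2}$, and then $v/(1\vee\Lambda)^2\geq e^{-2Kn}$ for large $n$. Apply Lemma~\ref{lem:lower} with $n=\lfloor\log(1/\eps)/(2K)\rfloor$.
\end{proof}

We now apply this to the functionals of \cite{GJ}. Rough paths with $p\in[2,3)$ carry the inhomogeneous norm, which is the $p$-variation of the first level plus the $p/2$-variation of the second. Models carry the norm
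\[
\|\Pi\|=\sup_{z,\tau,\lambda,\phi}\lambda^{-|\tau|}\,|\langle\Pi_z\tau,\phi_z^\lambda\rangle|
\]
of \cite[Sections 4.2 and 5]{GJ}. As in that paper, the space of models is the closure of the smooth ones, so it lies in a separable Banach space.

\begin{cor}\label{cor:models}
\begin{enumerate}
\item Let $\mu$ be the law of $\bX$ under Assumption~\ref{assu:X} with $p\in[2,3)$, or the law of the renormalised 2d-PAM model. Then, for all $\nu$,
\[
W_{d^2\wedge d}(\mu,\nu)\leq C\,H(\nu\,|\,\mu).
\]
Consequently $\mu$ satisfies the Poincar\'e inequality and the dimension-free concentration estimate of Proposition~\ref{prop:cons}(ii).
\item Let $\mu$ be the law of the rough volatility It\^o model with top symbol $\Xi I(\Xi)^M$, $M\geq1$. Then $\Theta_{\mu,c_{M+1}}(\eps)\asymp\eps\log^{M-1}(1/\eps)$ as $\eps\to0$.
\item Let $\widehat W^H$ be the Riemann--Liouville process built from $W$, let $f$ be a polynomial of degree $r\geq1$, and let $\alpha<\frac12$. The law $\mu$ of the driftless log-price $\int_0^\cdot f(\widehat W^H_s)\,dW_s$ in the $\alpha$-H\"older norm satisfies $\Theta_{\mu,c_{r+1}}(\eps)\asymp\eps\log^{r-1}(1/\eps)$ as $\eps\to0$.
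\end{enumerate}
\end{cor}

\begin{proof}
By Theorem~\ref{thm:chaos}, it suffices to identify each functional as a Wiener polynomial of the right degree.

The lift $\bX$ is an almost sure limit of quadratic polynomials with values in finite-dimensional spaces. So it is separably valued, and its coordinates lie in the chaoses of order at most two. Lemma~\ref{lem:shift}(c), the translation bound \eqref{eq:transl} below and \eqref{eq:Borell} show that its homogeneous norm has Gaussian tails. Its inhomogeneous norm is therefore square integrable.

The norms of the two models are square integrable by their constructions in \cite[Section 10]{Hai} and \cite[Section 3]{BFGMS}. The coordinates $\langle\Pi_z\tau,\phi\rangle$ separate points. For the 2d-PAM they lie in the chaoses of order at most two. For the It\^o model they lie in those of order at most $M+1$, and the order $M+1$ is attained by $\int_s^t(\widehat W^H_v-\widehat W^H_s)^M\,dW_v$.

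Finally, the Burkholder--Davis--Gundy inequality and Kolmogorov's criterion show that the log-price has a square integrable $\alpha'$-H\"older norm for every $\alpha'<\frac12$. It thus lies in the $\alpha$-H\"older closure of the smooth paths. Its values at positive times have degree exactly $r+1$.
\end{proof}

\begin{rem}
By Proposition~\ref{prop:cons}(i), these bounds imply the metric TCIs of \cite{GJ} for the same functionals, up to constants. Theorem~\ref{thm:chaos} needs no estimate on translated models. It applies equally to any square integrable, separably valued BPHZ model over a Gaussian noise, with $m$ the largest number of noises in a symbol. Unlike \cite{BHT}, it does not cover non-Gaussian noises.
\end{rem}

\appendix
\section{Technical proofs}\label{sec:app}

\subsection{Proof of Lemma~\ref{lem:shift}}

We use two facts from \cite{FV}. First, translation is jointly continuous and satisfies
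\begin{equation}\label{eq:transl}
\|T_g\bx\|_{p;I}\leq C\big(\|\bx\|_{p;I}+\|g\|_{q;I}\big)
\end{equation}
\cite[Section 9.4]{FV}. Second, let $y,y'$ solve a driftless equation with $\mathrm{Lip}^\varrho$ vector fields on $I=[s,t]$, with drivers $\bx,\bx'$ of $p$-variation at most $K$. Then
\begin{equation}\label{eq:ItoLyons}
\|y\|_{p;I}\leq C_K,\qquad\|y-y'\|_{p;I}\leq C_K\big(|y_s-y_s'|+\rho_{p;I}(\bx,\bx')\big),
\end{equation}
where $\rho_{p;I}$ is the inhomogeneous $p$-variation distance \cite[Chapter 10, Theorems 10.14 and 10.26]{FV}.

The drift is absorbed by adding a zero coordinate to $\bx$ and translating that coordinate by $t\mapsto t$. This commutes with $T_g$, and by \eqref{eq:transl} it preserves bounds on the $p$-variation.

Suppose that $\|\bx\|_{p;I}\leq1$ and $0<\|g\|_{q;I}\leq1$, and let $\bar g=g/\|g\|_{q;I}$. The increments of $T_{\lambda\bar g}\bx$ are polynomials in $\lambda$ of degree at most $\lfloor p\rfloor$. This is clear for smooth paths, and it passes to the limit. By \eqref{eq:transl} this polynomial is bounded on $[-1,1]$ in the inhomogeneous norm, so it is Lipschitz there. Thus $\rho_{p;I}(T_g\bx,\bx)\leq C\|g\|_{q;I}$. If $y,y'$ solve \eqref{eq:RDE} on $I$ with drivers $\bx$ and $T_g\bx$, then \eqref{eq:ItoLyons} becomes
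\begin{equation}\label{eq:local}
\|y\|_{p;I}\leq C,\qquad\|y-y'\|_{p;I}\leq C\big(|y_s-y_s'|+\|g\|_{q;I}\big).
\end{equation}

(a) Since $\|\bx\|_{p;[s,t]}^p$ is continuous and superadditive, $N(\bx;I)\leq1+\|\bx\|_{p;I}^p$. In the same way, $I$ can be cut into at most $1+\|g\|_{q;I}^q$ intervals on which $g$ has $q$-variation at most one. The common refinement with an optimal dissection for $\bx$ has at most $N(\bx;I)+\|g\|_{q;I}^q$ intervals. On each of them $T_g\bx$ has $p$-variation at most $C$ by \eqref{eq:transl}, so each can be cut into at most $1+C^p$ admissible pieces. This proves the first bound. The second follows by summing the first estimate in \eqref{eq:local}.

(b) Let $y,y'$ be driven by $\bx$ and $T_g\bx$ on an interval $I$, with the same initial value. Apply \eqref{eq:local} successively on the $N=N(\bx;I)$ intervals of an optimal dissection. The quantity $|y-y'|+\|g\|_{q;I}$ grows by a factor of at most $1+C$ from one endpoint to the next. Hence
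\begin{equation}\label{eq:iter}
\|y-y'\|_{p;I}\leq(1+C)^N\|g\|_{q;I}.
\end{equation}
Now let $g^i=g_{\cdot\wedge t_i}$. The solutions driven by $T_{g^{i-1}}\bx$ and $T_{g^i}\bx$ agree on $[0,t_{i-1}]$. On $[t_{i-1},T]$ their drivers are $\bx$ and $T_{g^i}\bx$, and $\|g^i\|_{q;[t_{i-1},T]}=\|g\|_{q;[t_{i-1},t_i]}$. Apply \eqref{eq:iter} and sum over $i$.

(c) The identity holds for the piecewise linear interpolations. On $[s,T]$, the interpolations of $x'-x$ converge in $q'$-variation for every $q'>q$. The identity passes to the limit by continuity of translation, applied with exponents slightly larger than $p$ and $q$.

The pair $(p,1)$ satisfies the same conditions as $(p,q)$, which gives the last sentence of the lemma.\qed

\subsection{Proof of Lemma~\ref{lem:memory}}

For $t\geq s$, let $m_t=\int_0^sK_H(t,r)\,dW_r$ and $\dot m_t=\int_0^s\partial_tK_H(t,r)\,dW_r$. By \eqref{eq:kernel}, $\dot m_t$ is a centred Gaussian vector with standard deviation at most $C(t-s)^{H-1}$. This is integrable on $[s,T]$, so the stochastic Fubini theorem gives $m_t-m_s=\int_s^t\dot m_v\,dv$. Define
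\[
M_s:=\|m\|_{1;[s,T]}=\int_s^T|\dot m_t|\,dt .
\]
Minkowski's inequality gives $\|M_s\|_{L^j}\leq C\sqrt j$ for all $j\geq1$, uniformly in $s$. This is the claimed tail bound.

Enlarge the space with an independent Brownian motion $W'$, and build $m'$ and $M_s'$ from it. Let $B''$ be the fBm built from $W''_t=W'_{t\wedge s}+W_{t\vee s}-W_s$. The pair $(B'',M_s')$ is independent of $\F_s$, and $B-B''=m-m'$ on $[s,T]$. Lemma~\ref{lem:shift}(a),(c), with $1$ in place of $q$, gives almost surely
\[
N(\bB;[s,T])\leq C\big(N(\bB'';[0,T])+M_s'+M_s\big).
\]
By \eqref{eq:CLL} and the first part of the proof, $N(\bB'';[0,T])+M_s'$ has exponential moments of all orders, bounded uniformly in $s$. Exponentiating and conditioning on $\F_s$ proves the lemma.\qed

\end{document}
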